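# A Short Proof of Polynomial-Time Büchi Synthesis for Consumption Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A consumption Markov decision process (CMDP) models a randomly evolving system whose actions drain a battery that can be refilled only in designated states. Blahoudek et al. showed that a controller which never runs out of energy and almost surely meets a Büchi objective can be synthesized in polynomial time. We give a short, self-contained proof. It characterizes the minimal initial loads by one finite path per state, and it uses a search for such paths as its only basic subroutine. The earlier proofs exclude cycles of zero consumption, whereas ours covers all CMDPs. The resulting controllers need no counter: cubically many memory elements suffice for any capacity.

## 1 Introduction

A battery-powered agent in a random environment faces two requirements of different kinds. It must survive *every* outcome of its actions. To make progress, it needs only *some* sequence of outcomes that leads to its goal, provided that it can always try again. This paper turns that distinction into a short analysis of controller synthesis.

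*Consumption Models & Limitations of Current Proofs.* Consumption MDPs were introduced by Blahoudek, Brázdil, Novotný, Ornik, Thangeda, and Topcu [2]. The capacity is written in binary, so storing the resource level in the state gives an exponentially large MDP. The polynomial-time solution in [2], and in the journal version [3], has five stages:

1. a value iteration for surely reaching a reload state;
2. a loop that discards reload states, which solves safety;
3. a second value iteration, for safely reaching a target with positive probability;
4. the extraction of a counter-based strategy from that iteration;
5. a second loop that discards reload states, which solves the Büchi problem.

Both papers give the proof only for *decreasing* CMDPs, in which every cycle has positive consumption.

*Our Contribution.* We give a simpler proof of the main theorem of [2], with no restriction on the CMDP and with an explicit bound on memory.

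**Theorem 1.** *Let $\mathcal M$ be a CMDP with $n$ states and capacity $cap$. Let $s$ be an initial state, $0\le d\le cap$ an initial load, and $T$ a set of target states. It is decidable in polynomial time whether some strategy, started in $s$ with load $d$,*

- *keeps the resource level non-negative on every run, and*
- *visits $T$ infinitely often with probability 1.*

*If so, a polynomial-size representation of such a strategy is computable in polynomial time. It can be taken to be a finite transducer with at most $n^3$ memory elements.*

*Significance.* The proof has no separate safety problem, no analysis of the convergence of value iteration, and no strategy to maintain during the computation. Its algorithms compute only a vector of loads, and the strategy is read off at the end. Cycles of zero consumption need no special case.

The memory bound is a by-product. Counter strategies are used in [2] because a transducer that tracks the resource level needs about $cap$ memory elements. Theorem 1 shows that the level need not be tracked at all. We have aimed at a simple argument, and we do not claim to match the running time of [2].

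*Related Work.* Consumption models originate in the games of [4]. The closest works are [2,3]. From them we keep three ideas: retrying after a failed attempt, shortening a path by deleting cycles, and discarding useless reload states in an outer loop.

Repeatedly deleting states that cannot reach the target is the classical method for almost-sure objectives in finite MDPs [6,7]. Chatterjee and Doyen [5] treat chance as hostile for the resource and as helpful for the Büchi condition in energy MDPs. Allowing only those actions whose outcomes all stay above given thresholds is the principle of the shields in [1].

For MDPs without reloads, Ummels and Baier [8] compute in strongly polynomial time the least budget for almost-sure reachability, with zero cycles allowed. Section 4 follows them, and Dijkstra's algorithm, in finding small values first. No result of these papers is assumed below.

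*Paper Organization & Outline of Techniques.* Section 2 fixes the notation. Section 3 introduces *plans*, which are paths to $T$ along which every outcome leaves enough resource to start another plan. Section 4 solves CMDPs without reload states by binary search. Section 5 reduces the general problem to that case by treating reload states as winning until they are refuted. The appendix, which Theorem 1 does not need, converts plans into the counter selectors of [2].

## 2 Preliminaries

**Definition 1 (CMDP).** A *CMDP* is a tuple $\mathcal M=(S,A,\Delta,C,R,cap)$. The sets $S$ of states and $A$ of actions are finite and non-empty. Playing $a$ in $s$ consumes $C(s,a)\in\mathbb N=\{0,1,\dots\}$ units and leads to a state drawn from the distribution $\Delta(s,a)$. The set $R\subseteq S$ consists of the *reload states*, and $cap\in\mathbb N$ is the *capacity*.

All numbers are encoded in binary. We put $n=|S|$ and write $Succ(s,a)$ for the support of $\Delta(s,a)$. A *path* is a sequence $s_0a_0s_1a_1\dots$ with $s_{i+1}\in Succ(s_i,a_i)$. Its *length* is its number of actions, and a *run* is an infinite path. A *strategy* maps finite paths to actions. A path is *compatible* with a strategy if all its actions are chosen by that strategy. A strategy and an initial state induce the usual probability measure on runs.

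### 2.1 Resource Levels and Objectives

**Definition 2 (Resource level).** The *levels* of a path $s_0a_0s_1\dots$ with initial load $d\in\{0,\dots,cap\}$ are $e_0=d$ and $e_{i+1}=next(s_i,a_i,e_i)$, where

$$
next(s,a,e)=\begin{cases} cap-C(s,a) & \text{if } s\in R,\\ e-C(s,a) & \text{otherwise.}\end{cases}
$$

Levels never exceed $cap$. The function $next$ is non-decreasing in $e$, and it does not depend on $e$ when $s\in R$.

Fix a target set $T\subseteq S$. A strategy *wins from $(s,d)$* if, started in $s$ with load $d$, it has no compatible run with a negative level and it visits $T$ infinitely often with probability 1.

A *vector* is a map $S\to\{0,\dots,cap\}\cup\{\infty\}$, and vectors are compared componentwise. Let $\mathbf w(s)$ be the least $d$ such that some strategy wins from $(s,d)$, or $\infty$ if there is none. By monotonicity, some strategy wins from $(s,d)$ exactly when $d\ge\mathbf w(s)$. We also use the following fact.

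> **(W)** If $\sigma$ wins from $(s,d)$, and a compatible finite path from $s$ with load $d$ ends in $t$ at level $e$, then $e\ge \mathbf w(t)$.

Indeed, the path has positive probability, so the continuation of $\sigma$ after it wins from $(t,e)$.

*Example.* Take states $r,s,t,u$ with $R=\{r\}$, $T=\{t\}$, and $cap=4$. The only choice is in $s$.

| State | Consumption | Successors (equally likely) |
|---|---|---|
| $r$ | 1 | $s$ |
| $s$, action *back* | 1 | $r$ |
| $s$, action *try* | 2 | $t,\ u$ |
| $t$ | 0 | $u$ |
| $u$ | 0 | $u,\ s$ |

Here $\mathbf w(r)=0$ and $\mathbf w(s)=\mathbf w(t)=\mathbf w(u)=1$. One wins by playing *try* at level at least 3 and *back* otherwise. No strategy *surely* reaches a reload state from $u$, so the first stage of [2] would not recognize $u$ as winning.

## 3 Plan Strategies

**Definition 3 (Plan, certificate).** Let $\mathbf x$ be a vector with $\mathbf x(s)<\infty$. An *$\mathbf x$-plan for $s$* is a path $s_0a_0\dots s_k$ with $s_0=s$, $k\ge1$, and $s_k\in T$, whose levels with initial load $\mathbf x(s)$ satisfy

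$$
e_{i+1}\ \ge\ \mathbf x(t)\qquad\text{for all } i<k \text{ and all } t\in Succ(s_i,a_i). \tag{P}
$$

The vector $\mathbf x$ is a *certificate* if every state $s$ with $\mathbf x(s)<\infty$ has an $\mathbf x$-plan.

In the example, the path through $s,r,s,t$ has levels $1,0,3,1$ and is a $\mathbf w$-plan for $s$.

Given a certificate, choose one plan for each state of finite value. The associated *plan strategy* proceeds in *attempts*. An attempt takes the plan of the current state and plays its actions in order. It ends when the plan is completed or when an outcome differs from the plan's next state. The next attempt then begins in the state just reached.

**Lemma 1.** *For every certificate $\mathbf x$, its plan strategy wins from each $(s,d)$ with $d\ge\mathbf x(s)$. In particular, $\mathbf w\le\mathbf x$. Moreover, $\mathbf w$ is itself a certificate.*

*Proof.* Suppose that an attempt begins in a state $u$ at level at least $\mathbf x(u)$. By monotonicity and (P), each of its steps arrives in some state $t$ at level at least $\mathbf x(t)\ge0$, whatever the outcome. So the state where the attempt ends has a plan, and the supposition holds for the next attempt too. By induction, the strategy is well defined and no level is negative.

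Let $p$ be the least positive transition probability and $K$ the greatest length of a chosen plan. Every run contains infinitely many attempts. Conditioned on the past, each attempt completes its plan, and so enters $T$, with probability at least $p^K$. Hence, for every $j$, the probability that all attempts after the $j$-th fail is 0. Thus $T$ is almost surely visited infinitely often.

For the last claim, let $\sigma$ win from $(s,\mathbf w(s))$. Some compatible path $s_0a_0\dots s_k$ from $s$ with $k\ge1$ ends in $T$. For $i<k$ and $t\in Succ(s_i,a_i)$, the path $s_0a_0\dots s_ia_it$ is also compatible, and it ends at level $e_{i+1}$. So (W) gives (P) for $\mathbf w$. ∎

**Lemma 2.** *Given a vector $\mathbf x$ and a state $s$ with $\mathbf x(s)<\infty$, one can decide in polynomial time whether $s$ has an $\mathbf x$-plan. If it has, one can find in polynomial time such a plan of length at most $n^2$.*

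*Proof.* Take a shortest plan $s_0a_0\dots s_k$, and suppose that $s_i=s_j$ with $i<j<k$. If $s_i\in R$ or $e_i\ge e_j$, then deleting the cycle between these positions lowers no level after $a_j$ and gives a shorter plan. This is impossible. Hence, among $s_0,\dots,s_{k-1}$, no reload state repeats, and no state repeats within a stretch of non-reload states. Therefore

$$k\le |R|+(|R|+1)(n-|R|)\le n^2 .$$

Let $h_i(t)$ be the highest final level of a path of length $i$ from $s$ to $t$ that satisfies (P) with load $\mathbf x(s)$. Leave it undefined if there is no such path. Thus $h_0$ is defined only at $s$, with value $\mathbf x(s)$. By monotonicity, $h_{i+1}(t)$ is the largest number $e=next(u,a,h_i(u))$ over all $u,a$ such that $h_i(u)$ is defined, $t\in Succ(u,a)$, and $e\ge\mathbf x(t')$ for all $t'\in Succ(u,a)$.

Compute this table for $i\le n^2$. A plan exists exactly when $h_i(t)$ is defined for some $t\in T$ and $1\le i\le n^2$. Tracing the maximizers backwards produces one. ∎

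It remains to compute $\mathbf w$.

## 4 Büchi without Reload States

In this section $R=\emptyset$, so levels never increase along a path. Algorithm 1 finds the values of $\mathbf w$ in increasing order. It keeps a set $D$ of finished states, with their values stored in $\mathbf v$. To test a load $e$, it gives that load to all unfinished states and then drops states that have no plan.

**Algorithm 1.** Computing $\mathbf w$ when $R=\emptyset$.

```
D ← ∅;  v ← ∞ in every component
while Survivors(cap) ≠ ∅:
    find the least e with Survivors(e) ≠ ∅ by binary search
    N ← Survivors(e);  set v to e on N;  D ← D ∪ N
return v

function Survivors(e):
    x ← the vector equal to v on D and to e elsewhere
    while some s with x(s) < ∞ has no x-plan:  x(s) ← ∞
    return { s ∉ D : x(s) < ∞ }
```

**Lemma 3.** *Let $m=\min\{\mathbf w(s)\mid s\notin D\}$, where $\min\emptyset=\infty$. Assume that $\mathbf v(t)=\mathbf w(t)<m$ for all $t\in D$. Then, for $0\le e\le cap$:*

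*(a) every $s\in Survivors(e)$ satisfies $\mathbf w(s)\le e$;*

*(b) if $e\ge m$, then $Survivors(e)$ contains every $s$ with $\mathbf w(s)=m$.*

*Proof.* (a) The final vector $\mathbf x$ is a certificate, so $\mathbf w\le\mathbf x$ by Lemma 1.

(b) We show that no state of $X=\{s\mid \mathbf w(s)\le m\}$ is ever dropped. As long as none has been, we have $\mathbf x=\mathbf w$ on $D$ and $\mathbf x=\mathbf w+(e-m)$ on $X\setminus D$.

Let $s\in X$ and take a $\mathbf w$-plan for $s$, which exists by Lemma 1. Its levels do not increase, so every state $t$ occurring in (P) has $\mathbf w(t)\le\mathbf w(s)$. Now replace $\mathbf w$ by $\mathbf x$, both in the initial load and in (P).

- If $s\in D$, all these $t$ lie in $D$, and neither side of (P) changes.
- If $s\in X\setminus D$, all these $t$ lie in $X$. The left side grows by $e-m$, and the right side grows by at most $e-m$.

In both cases the path is an $\mathbf x$-plan, so $s$ cannot be dropped. ∎

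**Theorem 2.** *If $R=\emptyset$, Algorithm 1 returns $\mathbf w$ in polynomial time.*

*Proof.* The assumption of Lemma 3 holds for $D=\emptyset$. Whenever it holds, the lemma shows that $Survivors(e)\neq\emptyset$ exactly when $e\ge m$. If $m=\infty$, the loop therefore stops with $\mathbf v=\mathbf w$. Otherwise the binary search finds $e=m$, and $N=\{s\mid\mathbf w(s)=m\}$, so the assumption is preserved.

There are at most $n$ iterations. Each makes $O(\log(cap+2))$ calls to $Survivors$, and each call applies Lemma 2 $O(n^2)$ times. ∎

## 5 Büchi

Now let $\mathcal M$ be arbitrary. For $Q\subseteq R$, we define a CMDP $\mathcal M_Q$ in which reaching $Q$ wins outright. It differs from $\mathcal M$ in three ways:

- every action in a state of $Q$ is a self-loop of zero consumption;
- the target set is $T\cup Q$;
- there are no reload states.

Algorithm 1 thus applies to $\mathcal M_Q$. Below, $\mathbf w$ always denotes the minimal loads in $\mathcal M$.

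**Algorithm 2.** Computing $\mathbf w$ in an arbitrary CMDP.

```
Q ← R
repeat
    x ← the minimal loads in M_Q, computed by Algorithm 1
    remove from Q every state that has no x-plan in M
until no state was removed
return x
```

Note that $\mathbf x$ is 0 on $Q$, so Lemma 2 can perform the test in the loop.

**Theorem 3.** *Algorithm 2 returns $\mathbf w$ in polynomial time.*

*Proof.* There are at most $|R|+1$ iterations, each polynomial by Theorem 2 and Lemma 2.

*Proving $\mathbf x\le\mathbf w$.* We maintain the invariant that $Q$ contains every $r\in R$ with $\mathbf w(r)<\infty$. It holds initially, so assume it at the start of an iteration.

Let $\sigma$ win from $(s,d)$ in $\mathcal M$. By (W), every reload state that $\sigma$ can visit lies in $Q$. Hence, up to the first visit to $Q$, its paths have the same probabilities and levels in $\mathcal M_Q$ as in $\mathcal M$. After such a visit, a run of $\mathcal M_Q$ stays in a target and consumes nothing. So following $\sigma$ until $Q$ is reached wins from $(s,d)$ in $\mathcal M_Q$. This gives $\mathbf x\le\mathbf w$.

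Now let $r\in R$ with $\mathbf w(r)<\infty$. By Lemma 1, $r$ has a $\mathbf w$-plan in $\mathcal M$. This is also an $\mathbf x$-plan, because its levels $e_1,e_2,\dots$ do not depend on the initial load and $\mathbf x\le\mathbf w$. So $r$ is not removed, and the invariant is preserved.

*Proving $\mathbf w\le\mathbf x$ upon termination.* By Lemma 1, it suffices to show that $\mathbf x$ is a certificate in $\mathcal M$. Every state of $Q$ has an $\mathbf x$-plan in $\mathcal M$, since none was removed.

Let $s\notin Q$ with $\mathbf x(s)<\infty$. By Lemma 1 applied to $\mathcal M_Q$, the state $s$ has an $\mathbf x$-plan in $\mathcal M_Q$. Cut it off at its first state in $Q$, if there is one. The result is a path of $\mathcal M$ of positive length. It satisfies (P) in $\mathcal M$, since reloading can only raise levels. If it ends in some $r\in Q$, append the plan of $r$, which still satisfies (P) because $r$ is a reload state. Otherwise it already ends in $T$. Either way, $s$ has an $\mathbf x$-plan in $\mathcal M$. ∎

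*Proof (of Theorem 1).* Compute $\mathbf w$ by Theorem 3, and answer yes exactly when $d\ge\mathbf w(s)$. By Lemmas 1 and 2, we can compute in polynomial time a $\mathbf w$-plan of length at most $n^2$ for each state of finite value. If $d\ge\mathbf w(s)$, the resulting plan strategy wins from $(s,d)$ by Lemma 1. It remembers only its current plan and its position in that plan, which takes at most $n\cdot n^2$ memory elements. ∎

## 6 Conclusion & Future Work

The minimal loads for an almost-sure Büchi objective form the least vector under which every state of finite value has a plan. This characterization yields polynomial-time synthesis for all CMDPs, with memory independent of the capacity. We have not tried to optimize the bound $n^3$ or the running time. It would be interesting to determine the exact memory requirement, and to see whether plan strategies are useful in practice.

## Technical Appendix

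### A Counter Selectors from Plans

A *counter selector* [2] divides the levels in each state into intervals and prescribes one action per interval. Plans yield this representation as well.

**Proposition 1.** *One can compute in polynomial time a counter selector with at most $n^3$ thresholds that wins from every $(s,d)$ with $d\ge\mathbf w(s)$.*

*Proof.* Take the plans from the proof of Theorem 1. For each plan $s_0a_0\dots s_k$ and each $i<k$, record the entry $(s_i,e_i,a_i,k-i)$. In state $t$ at level $e$, call an entry $(t,e',a,j)$ *eligible* if $e'\le e$. Play the action of an eligible entry with least $j$, breaking ties by a fixed order. As $e$ varies, this choice changes only at recorded levels, and there are at most $n^3$ entries.

If $e\ge\mathbf w(t)$, the first entry of the plan of $t$ is eligible, so an action is prescribed. By (P) and monotonicity, every outcome $t'$ of that action is reached at level at least $\mathbf w(t')$. Hence the strategy is always defined and no level is negative.

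With probability at least $p$, the least positive transition probability, the outcome is the next state on the selected entry's plan. Then either $j=1$ and $T$ is entered, or the next entry of that plan is eligible and the least $j$ decreases. So after any compatible finite path, $T$ is entered within $n^2$ steps with probability at least $p^{n^2}$. As in Lemma 1, $T$ is almost surely visited infinitely often. ∎
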